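\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pf}{\noindent {\bf Proof:}\ }
\newcommand{\fp}{\hspace{\fill} $\Box$ \par \bigskip}
\newcommand{\vol}{\mathrm{vol}}

\title{The Dihedral Angles of Ideal Polyhedra of Greatest Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider how often an ideal hyperbolic polyhedron $P_n$ of greatest volume among those with $n$ vertices has all of its dihedral angles in~$\mathbb{Q}\pi$. Rivin conjectured that this always happens, and counterexamples were recently given for $n=8$ and $n=11$. We prove that it happens for only finitely many~$n$. In fact the dihedral angles $\theta_e$ of~$P_n$ satisfy
\[ \dim_{\mathbb{Q}}\, \sum_e \mathbb{Q}\,\theta_e \ \ge\ c_0\log n \]
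for an absolute constant $c_0>0$. We also show that a local maximum of the volume whose angles all lie in $\mathbb{Q}\pi$ falls short of the global maximum by a positive power of~$n$, once $n$ is large. The proofs combine a holonomy argument with finiteness theorems for vanishing sums.
\end{abstract}

\section{Introduction}

This paper concerns the arithmetic of the ideal polyhedra which enclose the greatest hyperbolic volume for a given number of vertices. Three small cases show why one might expect this arithmetic to be simple. Write $V_n$ for the greatest volume with $n$ vertices and $D(z)$ for the Bloch-Wigner dilogarithm. The optimal volumes found in the computations of Rivin~\cite{Ri2} are
\begin{eqnarray}
V_5 &=& 3D(e^{2\pi i/3}) = 2.0298\ldots, \label{exfive}\\
V_6 &=& 4D(e^{2\pi i/4}) = 3.6638\ldots, \\
V_7 &=& 5D(e^{2\pi i/5}) = 4.9867\ldots. \label{exseven}
\end{eqnarray}
In each case every dihedral angle is \textit{rational}, by which we always mean a rational multiple of~$\pi$. Rivin's Rational Angle Conjecture \cite[Conjecture~1]{Ri2} asserts the same for the polyhedron of greatest volume in each triangulated combinatorial type.

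The conjecture is already known to be false as stated. Abrosimov and Ogarko~\cite{AO1} observe that counterexamples follow from results of Guo. They also determine the optimal polyhedra for $8\le n\le 12$, and find that the angles are irrational for $n=8$ and $n=11$. On the other hand, the optimum for $n=12$ is the regular icosahedron, whose angles are rational again. These results leave open whether Rivin's phenomenon occurs for infinitely many~$n$. We will prove that it does not, and that the number of linearly independent angles tends to infinity. Our argument does not require the optimal polyhedra to be identified.

We now fix some terminology. An \textit{ideal polyhedron} $P$ is the convex hull in $\mathbb{H}^3$ of $n\ge4$ points of $\mathbb{P}^1(\mathbb{C})$ which do not all lie on one circle. Its exterior dihedral angle along an edge~$e$ is denoted by $\theta_e\in(0,\pi)$. If a vertex is moved to~$\infty$, then its neighbors become the corners of a convex Euclidean polygon, called the \textit{link} of that vertex. The exterior angles of the link are the corresponding~$\theta_e$, so these sum to~$2\pi$. We call $P$ \textit{equilateral} if every face is a triangle and every link is an equilateral polygon. Let $m(P)$ be the number of edges whose angle is irrational, and let $r(P)$ be the dimension of the $\mathbb{Q}$-vector space spanned by the~$\theta_e$. This space contains~$\pi$, so it makes no difference whether interior or exterior angles are used.

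The tetrahedron with vertices $\infty$, $0$, $1$, $z$ has signed volume $D(z)$, and the largest value $v_3=D(e^{\pi i/3})$ occurs only for the regular tetrahedron; see Milnor~\cite{Mil}. We measure the efficiency of~$P$ by its \textit{deficit}
\[ \Delta(P) = 2nv_3-\vol(P). \]
Using a lattice quotient of Sleator, Tarjan and Thurston, Abrosimov and Ogarko~\cite{AO2} construct for even~$n$ ideal polyhedra of volume $2nv_3-\frac{3\pi}{2}\log n+O(1)$. Since $V_n$ is nondecreasing, it follows that
\begin{equation} V_n \ge 2nv_3-{\textstyle\frac{3\pi}{2}}\log n-O(1) \label{lower} \end{equation}
for all~$n$. Our main result, Theorem~\ref{main}, says that a large equilateral polyhedron with so small a deficit must have large $m(P)$ and~$r(P)$. All implied constants below are absolute.

\section{Geometric Tools}

In this section we reduce the problem to equilateral polyhedra and show that a small deficit keeps most angles close to~$\pi/3$. The connection between critical points of the volume and the vanishing of shears comes from Rivin's variational principle~\cite{Ri1}; see also Bobenko, Pinkall and Springborn~\cite{BPS}. We claim no novelty for the first two propositions, but we prove them in the form that we need.

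Triangulate each face of $P$ by diagonals and orient the resulting triangulation~$T$. Choose the coordinate on $\mathbb{P}^1(\mathbb{C})$ so that all the vertices $z_a$ are finite. If $abc$ and $bad$ are the two oriented triangles containing an edge~$ab$, we set
\begin{equation}
X_{ab} = \frac{(z_c-z_b)(z_d-z_a)}{(z_c-z_a)(z_d-z_b)} = \frac{w_c-w_b}{w_d-w_b}, \qquad w_j=\frac{1}{z_j-z_a}. \label{cross}
\end{equation}
Note that $X_{ab}=X_{ba}$. The \textit{shear} of this edge is $\sigma_{ab}=\log|X_{ab}|$. As $b$ runs through the neighbors of~$a$ in~$T$, the points $w_b$ trace out the link of~$a$, with its sides subdivided by the diagonals. Thus $\sigma_{ab}$ is the logarithm of the ratio of two consecutive segments, and
\begin{equation} \sum_b \sigma_{ab}=0. \label{shearsum} \end{equation}

\begin{prop} If no small motion of the vertices of $P$ increases the volume of their convex hull, then $P$ is equilateral. \label{local} \end{prop}

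\pf Up to an overall sign, the volume enclosed by $T$ is
\[ A=\sum_{abc\in T} D\!\left(\frac{z_c-z_a}{z_b-z_a}\right). \]
After a small motion of the vertices, $T$ is still star-shaped about an interior point of~$P$, and the region that it encloses lies in the new convex hull. Hence $P$ is a critical point of~$A$.

To differentiate, recall that the form $\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f$ is bimultiplicative and skew-symmetric, and that $dD(u)=\eta(u,1-u)$. We expand as in Vandervelde \cite[Section~2]{Van}, where the device is attributed to Tate. The triangle $abc$ contributes
\[ \log\left|\frac{z_b-z_c}{z_c-z_a}\right|\,d\arg(z_a-z_b) \]
together with the two cyclic permutations of this term. Therefore $dA=\sum_{ab}\sigma_{ab}\,d\arg(z_a-z_b)$, summed over the edges, and $dA=0$ means that $\sum_b\sigma_{ab}w_b=0$ at every vertex~$a$.

Let $p_a$ be the position of the vertex $a$ on the unit sphere in the Klein model. The map $p\mapsto (p-p_a)/|p-p_a|^2$ carries the sphere conformally onto a plane and sends $p_a$ to infinity, so its value at $p_b$ is an affine function of~$w_b$. Together with~(\ref{shearsum}) this gives
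\[ \sum_b \frac{\sigma_{ab}}{|p_b-p_a|^2}\,(p_b-p_a)=0 \]
for every~$a$. In other words, we have an equilibrium stress on the edges of~$T$. A theorem of Dehn and Alexandrov \cite[Chapter~10]{Ale} states that a convex Euclidean polyhedron whose faces are triangulated by diagonals is infinitesimally rigid as a bar framework. As there are exactly $3n-6$ bars, the only equilibrium stress is zero. So all shears vanish, and at each vertex all segments of the subdivided link have equal length.

This conclusion holds for every choice of~$T$. If a face had more than three vertices, we could triangulate it either with or without a diagonal at a given vertex, leaving the other faces unchanged. One side of the link would then be equal both to a certain segment and to at least twice that segment. Hence all faces are triangles. \fp

\begin{prop} For each $n\ge4$ the supremum $V_n$ is attained. \label{exists} \end{prop}

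\pf Put $V_3=0$. Placing two polyhedra on opposite sides of a plane, with three vertices in common, shows that $V_j+V_k\le V_{j+k-3}$. By induction $V_{n-1}$ is attained, and adding a vertex gives $V_n>V_{n-1}$.

Take polyhedra whose volumes tend to~$V_n$. Passing to a subsequence, we may assume that they are all divided into ideal tetrahedra in the same way, and that their vertex sets converge to a stable $n$-pointed curve of genus zero. Suppose that this curve has $k$ components, carrying $n_1,\ldots,n_k$ special points, so that $\sum n_i=n+2k-2$. The volume of a tetrahedron tends to zero unless its vertices project to four distinct points of some component. The tetrahedra belonging to one component have limits with disjoint interiors in the convex hull of its special points. Thus $V_n\le\sum V_{n_i}\le V_{n-k+1}$. This forces $k=1$, and the limiting configuration has volume~$V_n$. \fp

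From now on $P$ is equilateral and $\Delta=\Delta(P)$. Each link is convex, so the imaginary part of $X_{ab}$ has the same sign for all edges at~$a$, and hence for all edges of~$P$. We choose the orientation which makes this sign positive. Writing $\delta_e=\theta_e-\pi/3$, we then read off from~(\ref{cross}) that
\begin{equation} X_e = e^{i(\pi-\theta_e)} = e^{2\pi i/3}e^{-i\delta_e}. \label{shape} \end{equation}
A vertex will be called \textit{$\kappa$-flat} if $|\delta_e|\le\kappa$ for every edge $e$ meeting it. At a vertex of degree~$k$ the $\delta_e$ sum to $(6-k)\pi/3$. Consequently a $\kappa$-flat vertex has degree six whenever $\kappa<\pi/21$.

\begin{prop} We have $\Delta>1$ and $\sum_e\delta_e^2=O(\Delta)$. For $0<\kappa\le1$, the degrees of the vertices which are not $\kappa$-flat have sum $O(\Delta/\kappa^2)$. \label{energy} \end{prop}

\pf Move a vertex of degree $k$ to~$\infty$. The $2n-4-k$ faces not containing it project to Euclidean triangles, and $P$ is the union of the ideal tetrahedra standing over them. A triangle with angles $\alpha_1,\alpha_2,\alpha_3$ contributes the volume $\sum\Lambda(\alpha_i)$, where $\Lambda$ is the Lobachevsky function~\cite{Mil}. This sum is continuous on the closed simplex of angles. Its unique maximum is nondegenerate, because $\Lambda''(\pi/3)=-\cot(\pi/3)<0$. So it is at most $v_3-c_1\sum(\alpha_i-\pi/3)^2$ for some $c_1>0$, and
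\[ \Delta\ \ge\ (k+4)v_3+c_1\sum_\alpha(\alpha-\pi/3)^2, \]
where $\alpha$ runs over the angles of all these triangles. An edge shared by two of the triangles has $\theta_e=\pi-\alpha-\alpha'$, with $\alpha$ and $\alpha'$ the angles opposite to it. Only $2k$ edges are not of this kind. The first two assertions follow.

At a vertex of degree $k\ge7$ the Cauchy-Schwarz inequality gives $\sum\delta_e^2\ge(k-6)^2/k\ge k/49$. At a vertex of degree $k\le6$ which is not $\kappa$-flat we have $\sum\delta_e^2\ge\kappa^2k/6$. Summing over these vertices proves the last assertion. \fp

\section{Analyzing the Links}

We next study the link of a $\kappa$-flat vertex~$v$. Throughout we assume $\kappa\le\kappa_0$, where $\kappa_0<\pi/21$ is a sufficiently small absolute constant. Number the six edges at~$v$ by $j\in\mathbb{Z}/6\mathbb{Z}$ in counterclockwise order, and define the \textit{asymmetry}
\[ s(v)=\delta_1+\delta_3+\delta_5=-(\delta_2+\delta_4+\delta_6). \]
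Its sign depends on the numbering, but its absolute value does not. If $v_j$ is the other end of the edge~$j$ and also has degree six, then the \textit{parallel} numbering at $v_j$ is the one which gives this edge the number $j+3$.

The asymmetry turns out to be almost a harmonic function. He and Schramm~\cite{HS} used a similar property of discrete Schwarzian derivatives for hexagonal disk packings.

\begin{prop} At a $\kappa$-flat vertex $v$ the sums $\epsilon_j=\delta_{j+1}+\delta_{j+2}+\delta_{j+3}$ satisfy
\begin{equation} \epsilon_j=(-1)^j\,\frac{s(v)}{3}\,(1+O(\kappa)). \label{three} \end{equation}
In particular $|\epsilon_j|\le|s(v)|$, and $\delta_1-\delta_4$ has the same sign as~$s(v)$. If the six neighbors of $v$ are also $\kappa$-flat and carry the parallel numbering, then
\begin{equation} 6s(v)=\sum_{j=1}^6 s(v_j)\,(1+O(\kappa)). \label{harmonic} \end{equation}
\label{link} \end{prop}

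\pf Let $\xi_0=1,\xi_1,\ldots,\xi_5$ be the sides of the link, regarded as unit complex numbers, so that $\xi_j=e^{i\theta_j}\xi_{j-1}$. Since the link closes up,
\begin{equation} \xi_0+\xi_1+\cdots+\xi_5=0. \label{close} \end{equation}
We have $\xi_j=e^{\pi ij/3}+O(\kappa)$ and $\xi_{j+3}=-e^{i\epsilon_j}\xi_j$, and also $\epsilon_{j+3}=-\epsilon_j$. Put $\mu=\max|\epsilon_j|\le3\kappa$. Pairing opposite sides in~(\ref{close}) yields $\sum_{j=0,2,4}\xi_j(e^{i\epsilon_j}-1)=0$, whence
\[ \epsilon_0+e^{2\pi i/3}\epsilon_2+e^{4\pi i/3}\epsilon_4=O(\kappa\mu). \]
The real numbers $\epsilon_0,\epsilon_2,\epsilon_4$ therefore differ from one another by $O(\kappa\mu)$. Their sum is~$s(v)$, so each equals $s(v)/3+O(\kappa\mu)$. For small $\kappa_0$ this implies $\mu\le|s(v)|$, and then~(\ref{three}). The statement about signs holds because $\delta_1-\delta_4=\epsilon_0-\epsilon_1$.

Now write $b_j$ for the value of $\delta$ on the edge $v_jv_{j+1}$. At $v_j$ the edges leading to $v_{j+1}$, $v$, $v_{j-1}$ have the numbers $j+2$, $j+3$, $j+4$. Applying~(\ref{three}) at that vertex gives
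\[ (-1)^{j+1}(b_j+\delta_j+b_{j-1})=\frac{s(v_j)}{3}\,(1+O(\kappa)). \]
When we sum over $j$ the terms $b_j$ cancel, and the left side becomes~$2s(v)$. \fp

We say that the link of $v$ is \textit{degenerate} if some nonempty proper subsum of~(\ref{close}) vanishes, and \textit{alternating} if $\delta_j=(-1)^{j-1}s(v)/3$ for all~$j$. Rational angles enter through a theorem of Mann~\cite{Man}: if $k$ roots of unity have sum zero and no nonempty proper subsum vanishes, then the order of the ratio of any two of them divides the product of the primes $p\le k$.

\begin{prop} Let $v$ be a $\kappa_0$-flat vertex. If its link is degenerate, then either $s(v)=0$ or the link is alternating. If all six angles at $v$ are rational, then its link is degenerate. \label{degen} \end{prop}

\pf Replacing a vanishing subsum by its complement if necessary, we may assume that it has two or three terms. The $\xi_j$ are close to the sixth roots of unity. So two cancelling terms must be $\xi_j$ and~$\xi_{j+3}$, in which case $\epsilon_j=0$ and (\ref{three}) gives $s(v)=0$. Three unit vectors with sum zero make angles of $2\pi/3$ with one another, so their indices have the same parity. The other three then also have sum zero. Hence $\delta_j+\delta_{j+1}=0$ for all~$j$, and the link is alternating.

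If the angles were rational and the link nondegenerate, Mann's theorem would make each $\theta_j$ a multiple of~$\pi/15$. Then every $\theta_j$ would equal $\pi/3$. But the regular hexagon is degenerate. \fp

\section{Holonomy and the Unit Equation}

It remains to show that the asymmetry cannot be negligible on most of a large polyhedron. For this purpose we give the boundary of~$P$ a second geometry, in which every face is a Euclidean equilateral triangle of side one. This metric is flat except at the vertices whose degree is not six.

A \textit{gallery} of length $L$ is a sequence of faces $F_0,\ldots,F_L$ in which consecutive faces share an edge. It can be unfolded onto triangles $T_0,\ldots,T_L$ of the triangular lattice in~$\mathbb{C}$, preserving orientation. If $F_L=F_0$, its \textit{holonomy} is the symmetry $h$ of the lattice which takes $T_0$ to~$T_L$, matching corresponding vertices.

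\begin{prop} There is a constant $c_2>0$ with the following property. If a closed gallery of length $L\ge1$ crosses only edges with $|\delta_e|\le c_2L^{-3}$, then its holonomy is trivial. \label{holon} \end{prop}

\pf Scale the lattice so that its edges have length $1/(L+1)$, and place a vertex of $T_0$ at the origin. All the $T_i$ then lie in the closed unit disk. Let $g_i$ be the M\"obius transformation which takes the vertices of $T_i$ to the corresponding ideal vertices of~$F_i$, and put $\rho_i=g_{i-1}^{-1}g_i$. Since $g_L=g_0h^{-1}$, we have $h^{-1}=\rho_1\cdots\rho_L$.

The transformation $\rho_i$ fixes the endpoints $\alpha$, $\beta$ of the edge common to $T_{i-1}$ and~$T_i$. The cross-ratio~(\ref{cross}) of an edge of the lattice is~$e^{2\pi i/3}$. Comparing with~(\ref{shape}), we see that $\rho_i$ has multiplier $e^{\pm i\delta}$, where $\delta$ belongs to the edge being crossed. It is therefore represented in $SL_2(\mathbb{C})$ by
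\[ \cos(\delta/2)\,I \pm \frac{i\sin(\delta/2)}{\alpha-\beta}
\begin{pmatrix} \alpha+\beta & -2\alpha\beta \\ 2 & -\alpha-\beta \end{pmatrix} = I+O(c_2L^{-2}). \]
Multiplying these matrices, we find that $h^{-1}$ is represented by $I+O(c_2/L)$. But $h^{-1}(z)=\zeta z+\gamma$, where $\zeta^6=1$ and $\gamma$ is a lattice point. For small $c_2$ this forces $\zeta=1$ and $|\gamma|<1/(L+1)$, so $\gamma=0$. \fp

Where the asymmetry vanishes, the angles vary affinely across the lattice. Bobenko and Hoffmann~\cite{BH} found the analogous behavior for conformally symmetric circle packings. We use an approximate form of this fact to turn the mean square bound of Proposition~\ref{energy} into a pointwise bound.

\begin{prop} Let $M$ be a sufficiently large integer, and suppose that $\Delta\le M$ and $n\ge2M^{25}$. Discard at most $M$ faces of~$P$, in such a way that all vertices of the remaining faces are $\kappa_0$-flat. Then some vertex $v$ of a remaining face has $|s(v)|>M^{-36}$. \label{asym} \end{prop}

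\pf Suppose instead that $|s|\le\tau=M^{-36}$ at all such vertices. At least one face was discarded, since some vertex has degree less than six. Group the remaining faces into classes connected by galleries of remaining faces. Each class borders a discarded face, so there are at most $3M$ classes. One of them, say~$\Omega$, contains at least $(2n-4-M)/3M\ge M^{24}$ faces.

For a face $F$, let $t(F)$ be the sum of $\delta_e$ over its three edges and let $q(F)$ be the largest of the three numbers~$|\delta_e|$. Consider adjacent faces $F=vwx$ and $F'=wvy$ of~$\Omega$. Proposition~\ref{link} gives
\[ |\delta_{vx}+\delta_{vw}+\delta_{vy}|\le\tau, \qquad |\delta_{wx}+\delta_{vw}+\delta_{wy}|\le\tau. \]
Thus $|t(F)+t(F')|\le2\tau$. Moreover, $\delta_{vy}$ and $\delta_{wy}$ lie within $\tau$ of $\delta_{wx}-t(F)$ and $\delta_{vx}-t(F)$, respectively. Hence
\begin{equation} |t(F')|\le|t(F)|+2\tau, \qquad q(F')\le q(F)+|t(F)|+\tau. \label{step} \end{equation}

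By Proposition~\ref{energy} we have $\sum_Fq(F)^2=O(M)$. For $k\le M^{24}$, any face of $\Omega$ can be joined within $\Omega$ to at least $k$ faces by galleries of length at most~$k$, and one of these faces has $q=O(\sqrt{M/k})$. Taking $k=M^{24}$ and using $|t|\le3q$ with the first inequality in~(\ref{step}), we obtain
\[ |t(F)|\le O(M^{-23/2})+2M^{24}\tau=O(M^{-23/2}) \]
for every $F\in\Omega$. Taking $k=M^8$ and using the second inequality then yields
\begin{equation} q(F)\le O(M^{-7/2})+M^8\cdot O(M^{-23/2})=O(M^{-7/2}) \label{small} \end{equation}
for every $F\in\Omega$.

Now glue the faces of $\Omega$ along their common edges, making no further identifications of vertices. The result is a compact connected flat surface $S$ with at most $3M$ boundary edges. Its interior embeds in the sphere, so its fundamental group is normally generated by loops parallel to the boundary components. At most five faces meet at a boundary vertex of~$S$. Each of these loops therefore follows a closed gallery of length at most~$12M$. For large~$M$, estimate~(\ref{small}) and Proposition~\ref{holon} show that they all have trivial holonomy.

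It follows that the unfolding extends to an orientation-preserving local isometry $S\rightarrow\mathbb{C}$. By Stokes' theorem the area of $S$ is the integral of $x\,dy$ around the images of its boundary components. A closed curve of length $l$ contributes at most~$l^2$, so the area is at most~$9M^2$. This is impossible for a surface made of at least $M^{24}$ unit triangles. \fp

We can now state the main result.

\begin{thm} There is an absolute constant $c_0>0$ such that every equilateral ideal polyhedron $P$ with $n$ vertices satisfies
\begin{equation} m(P)+\Delta(P)\ \ge\ c_0\,n^{1/25}. \label{count} \end{equation}
If in addition $\Delta(P)\le n^{1/201}$, then
\begin{equation} r(P)\ \ge\ c_0\log n. \label{rank} \end{equation}
\label{main} \end{thm}

Two consequences deserve to be recorded before the proof. A polyhedron of greatest volume exists by Proposition~\ref{exists}, is equilateral by Proposition~\ref{local}, and has deficit $O(\log n)$ by~(\ref{lower}). This answers the question raised in the introduction.

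\begin{cor} Let $P_n$ be any ideal polyhedron of greatest volume with $n$ vertices. For all sufficiently large~$n$, at least $\frac12c_0n^{1/25}$ edges of $P_n$ have irrational dihedral angles, and $r(P_n)\ge c_0\log n$. In particular, there are only finitely many $n$ for which all angles of some $P_n$ are rational. \label{global} \end{cor}

A small motion of the vertices does not change the combinatorial type of a polyhedron with triangular faces. Proposition~\ref{local} thus also applies in the setting of Rivin's original conjecture, and limits the types for which it can hold.

\begin{cor} Suppose that $P$ has $n$ vertices and triangular faces, and has the greatest volume in its combinatorial type. If all its dihedral angles are rational, then
\[ \vol(P)\le 2nv_3-c_0\,n^{1/25}. \] \end{cor}

The proof of~(\ref{rank}) relies on two further results. The first is due to Evertse, Schlickewei and Schmidt \cite[Theorem~1.1]{ESS}.

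\begin{thm} In a subgroup of $(\mathbb{C}^*)^k$ of finite rank~$\rho$, the equation $x_1+\cdots+x_k=1$ has at most $\exp((6k)^{3k}(\rho+1))$ solutions for which no nonempty subsum of the left side vanishes. \label{unit} \end{thm}

The second is the difference estimate for discrete harmonic functions \cite[Theorem~6.3.8]{LL}. For a function $f$ on the unit triangular lattice, let $\mathcal{L}f(z)$ be the mean of $f$ over the six neighbors of~$z$, minus~$f(z)$. If $\mathcal{L}f=0$ and $|f|\le1$ on a disk of radius $\varrho\ge2$ about a lattice point~$z$, then $|f(z')-f(z)|=O(1/\varrho)$ for each neighbor $z'$ of~$z$.

With these in hand we prove Theorem~\ref{main}.

\medskip
\pf We begin with~(\ref{count}), writing $m=m(P)$. Call a vertex \textit{bad} if it is not $\kappa_0$-flat or if it meets an edge with an irrational angle. By Proposition~\ref{energy}, the degrees of the bad vertices have sum $O(m+\Delta)$, and every other vertex has degree six. Discard each face having a vertex which is bad or adjacent to a bad vertex. This removes $O(m+\Delta)$ faces.

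We claim that $s(v)=0$ at every vertex $v$ of a remaining face. Proposition~\ref{degen} applies to $v$ and to all its neighbors. If $s(v)\ne0$, then the link of $v$ is alternating. Each neighbor $v_j$ either has $s(v_j)=0$ or is alternating too. In the latter case, computing $\delta$ on the edge $vv_j$ from both ends gives
\[ (-1)^{j-1}s(v)/3=(-1)^{j+2}s(v_j)/3, \]
so that $s(v_j)=-s(v)$. No term on the right side of~(\ref{harmonic}) then has the sign of~$s(v)$, which is absurd. This proves the claim. Now take $M=\lceil C(m+\Delta)\rceil$ with $C$ a large constant, recalling that $\Delta>1$. Proposition~\ref{asym} implies that $n<2M^{25}$, and (\ref{count}) follows.

We turn to~(\ref{rank}). Since $r(P)\ge1$, we may assume that $n$ is large. Put
\[ R=\lceil n^{1/201}\rceil, \qquad \kappa=R^{-2}, \qquad M=R^8, \]
so that $\Delta\le R$ and $n\ge2M^{25}$. Let $Z$ be the set of vertices which are not $\kappa$-flat. Their degrees have sum $O(R^5)$ by Proposition~\ref{energy}. Discard each face having a vertex within distance $R$ of~$Z$ in the piecewise flat metric. Every point is joined to a nearest point of $Z$ by a straight segment, so the $(R+1)$-neighborhood of $Z$ is covered by the images of $O(R^5)$ sectors of angle $\pi/3$ and radius $R+1$. We have therefore discarded $O(R^7)$ faces, which is fewer than~$M$. Proposition~\ref{asym} supplies a vertex $v$ at distance more than $R$ from~$Z$ with $|s(v)|>R^{-288}$.

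The exponential map at $v$ is a local isometry on the disk of radius~$R$, and it pulls the triangulation back to the triangular lattice. Number the edges at all lattice points in parallel. We may then regard $s$ and the angles $\theta_j$ as functions on the lattice points of this disk, and $|s|\le3\kappa<1$ there.

Our next goal is a smaller disk on which $s$ has constant sign. Let $\varrho=R/(300\log_2R)$. Starting from~$v$, move whenever possible to a lattice point within distance $\varrho$ at which $|s|$ is more than twice its current value. There can be no more than $288\log_2R$ moves, so all points under consideration stay in the disk of radius~$R$. We stop at a point $z_0$ such that
\[ |s(z)|\le2s_0 \quad\mbox{for}\quad |z-z_0|\le\varrho, \qquad\mbox{where}\quad s_0=|s(z_0)|>0. \]
Shifting the numbering if necessary, we may assume that $s(z_0)=s_0$.

Let $U$ be the set of lattice points with $|z-z_0|<\varrho-1$. By~(\ref{harmonic}) we have $\mathcal{L}s=O(\kappa s_0)$ on~$U$. Let $f$ be the function which satisfies $\mathcal{L}f=0$ on $U$ and agrees with $s$ at the lattice points just outside~$U$. Since $\mathcal{L}|z-z_0|^2=1$, the maximum principle gives
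\[ |f|\le2s_0, \qquad |s-f|=O(\kappa\varrho^2s_0)=O(s_0/\log^2R). \]
The difference estimate shows that $|f(z)-f(z_0)|=O(s_0|z-z_0|/\varrho)$ for $|z-z_0|\le\varrho/4$. Hence there is a constant $c_3>0$ such that $s(z)>0$ whenever $|z-z_0|\le c_3\varrho$.

Follow the lattice line through $z_0$ in the direction of the edges numbered~1. It contains $K\ge c_3\varrho$ consecutive points at which $s>0$. At each of them $\theta_1>\theta_4$ by Proposition~\ref{link}, and edge~1 at one point is edge~4 at the next. So both $\theta_1$ and $\theta_4$ increase strictly along these $K$ points. An alternating link has $\delta_1+\delta_4=0$, which can happen at most once. By Proposition~\ref{degen}, at least $K-1$ of the links are nondegenerate.

For each such link, the numbers $x_j=-\xi_j$ with $1\le j\le5$ satisfy $x_1+\cdots+x_5=1$ by~(\ref{close}), and no nonempty subsum vanishes. These solutions are distinct, because $x_1=-e^{i\theta_1}$. Their coordinates lie in the group generated by $-1$ and all the~$e^{i\theta_e}$, which has rank $r(P)-1$. Theorem~\ref{unit} now gives
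\[ c_3\varrho-1\le\exp\bigl(30^{15}(5r(P)-4)\bigr). \]
As $\log\varrho\sim\frac{1}{201}\log n$, this proves~(\ref{rank}). \fp

\section{Examples and Limitations}

We close with some polyhedra which show the role of the hypotheses. It is useful to notice that the shear of an edge $ab$ vanishes if a reflection of $P$ fixes $a$ and~$b$ while exchanging the opposite vertices $c$ and~$d$, or exchanges $a$ and~$b$ while fixing $c$ and~$d$.

First take the bipyramid whose vertices are $0$, $\infty$, and the $k^{\mathrm{th}}$ roots of unity. Every edge lies in a plane of symmetry, so it is equilateral. Its exterior angles are $2\pi/k$ and $\pi-2\pi/k$, and its volume is $kD(e^{2\pi i/k})$. The cases $k=3,4,5$ account for the values (\ref{exfive})--(\ref{exseven}). Thus equilateral polyhedra with rational angles exist for every $n\ge5$, and some restriction on the deficit is necessary for~(\ref{rank}). In this family the volume is only $O(\log n)$.

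Both kinds of degenerate link occur in rounder examples. Add to the vertices of a regular icosahedron the centers of its faces, projected to the sphere. The resulting polyhedron has 32 vertices and is equilateral by symmetry. The angles at a vertex of degree five all equal $2\pi/5$. The angles at a vertex of degree six must then alternate between $2\pi/5$ and~$4\pi/15$. If we add the midpoints of the edges instead, we obtain an equilateral polyhedron with 42 vertices whose hexagonal links have angles
\[ \textstyle \frac{2\pi}{5},\quad \frac{3\pi}{10},\quad \frac{3\pi}{10},\quad \frac{2\pi}{5},\quad \frac{3\pi}{10},\quad \frac{3\pi}{10}, \]
so that $s=0$. All angles of these two polyhedra are rational.

The next subdivision already behaves differently. Divide each face of the icosahedron into nine triangles, giving 92 vertices, and consider any equilateral realization with full icosahedral symmetry. The angles are $2\pi/5$ at the original vertices and $\pi/3$ at the face centers. At each remaining vertex they have the form $\frac{2\pi}{5},\alpha,\frac{\pi}{3},\beta,\frac{\pi}{3},\alpha$. The link closes only if
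\[ \textstyle \cos\frac{\pi}{5}+\cos\left(\alpha+\frac{\pi}{5}\right)+\cos\left(\alpha+\frac{8\pi}{15}\right)=0, \]
which leads to
\begin{equation} 4\cos^2\!\left(\alpha+\frac{11\pi}{30}\right)=\frac{3+\sqrt{5}}{6}. \end{equation}
The right side is not an algebraic integer, so $\alpha$ is irrational.

Our argument does not list the finitely many exceptional $n$ in Corollary~\ref{global}, and we have no reason to think that the exponents in Theorem~\ref{main} are sharp. We also do not know whether $r(P_n)$ grows like a power of~$n$; the logarithm in~(\ref{rank}) comes from the exponential dependence on the rank in Theorem~\ref{unit}.

\end{document}
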